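\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\as}{\bar\alpha_s}
\begin{document}

\begin{titlepage}
\hfill Claude. Autonomous unpublished manuscript
\vskip 1.5cm
\centerline{\bf THE POMERON AS A FINITE SUM OF DRESSED GLUON LADDERS}
\vskip 1cm

\begin{abstract}
The threshold model of the forward Pomeron, in which one more power of $\ln s$
appears after each rapidity gap $\Delta=\ln s_0$, is solved for any number of
rungs, with one coefficient per rung. We prove that such a sum is bounded by a
power of $s$ if and only if its coefficients grow at most geometrically. The
BFKL ladder with a rapidity veto violates this condition. Contrary to the
accepted result, it has no Regge asymptotics: it exceeds every power of $s$,
with both signs. If the kernel $H$ is replaced by the dressed rung
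$He^{\Delta H}$, with a suitable end factor, the finite sum is positive and
reproduces the infinite ladder up to an explicit power of $s$. No other
coefficients give a better power. When $(\alpha(0)-1)\Delta\le0.77$ the error is
$O(s^{-1/\Delta})$, and this accuracy determines all the coefficients uniquely.
\end{abstract}
\end{titlepage}

\section{Introduction}

In perturbative QCD the Pomeron is obtained by summing ladders with arbitrarily
many gluon rungs~\cite{BFKL}. If neighboring rungs must be separated by a fixed
interval of rapidity, only a finite number of them fits into a given energy.
Fiore, Jenkovszky, Lengyel, Paccanoni and Papa~\cite{F1} built a model on this
observation. Their cross section is a polynomial in $\ln s$ whose degree rises
by one at each threshold $s=s_0^n$. They fitted the cases of two and three rungs
and noticed that successive leading coefficients differ by about a factor of
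ten. They left open the general coefficient, the convergence of the series, and
the meaning of the ``footprints'' of the thresholds. Later
papers~\cite{F2,F3} computed the first three BFKL iterations for a model proton
and eikonalized them, without including the thresholds in that computation.

The same restriction is known in the BFKL literature as a rapidity veto. It
goes back to Andersson, Gustafson and Samuelsson and to Lipatov~\cite{AGS}.
Schmidt~\cite{Schmidt} wrote down the finite sum to all orders and found the
term that cancels its dependence on the gap at next-to-leading accuracy. He
replaced the sum by the contribution of one root of
\begin{equation}
\omega=\as\chi(\nu)\,e^{-\omega\Delta}\;,\label{veto}
\end{equation}
and identified the real root at $\nu=0$ with $\alpha(0)-1$. Forshaw, Ross and
Sabio Vera~\cite{FRS} noticed that the roots grow slowly far from $\nu=0$, but
argued that this does not affect the high energy limit. The intercept obtained
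from Eq.~(\ref{veto}) has been used since, see e.g.\ Refs.~\cite{RS,dijet}.

Some relevant facts are known in other fields. The sum for a single eigenvalue
solves a delay equation and has an expansion in the roots of its characteristic
equation~\cite{BC,W}. Delay equations with an unbounded operator, such as the
delayed heat equation, have modes of arbitrarily fast growth~\cite{delay}.
Thresholds in multiperipheral models produce complex Regge poles~\cite{CS}.
The existence of fast modes does not, however, decide the behavior of a cross
section, since they are integrated with small weights and varying phases.

In this paper we treat any number of rungs. Section~2 defines the sums and
gives an example. In Section~3 we cancel the dependence on the gap to all
orders and bound what remains. In Section~4 we show that the cancellation
cannot be omitted or truncated, and that the intercept given by
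Eq.~(\ref{veto}) is not the asymptotic one. Section~5 shows that our
coefficients are the best possible.

\section{Description of the model and an example with a single Regge pole}

We measure $s$ and $s_0$ in GeV$^2$ and put $L=\ln s$, $\Delta=\ln s_0$,
$y=L/\Delta$. In Ref.~\cite{F1} the cross section in the zone $i\le y<i+1$ is
$f_i=\sum_{j\le i}a_{ij}L^j$. We match the polynomials as smoothly as their
degrees allow, requiring $f_n-f_{n-1}$ to vanish to order $n$ at $y=n$. This
leaves one real coefficient per prong:
\begin{equation}
S(y)=\sum_{0\le n\le y}c_n\,\frac{(y-n)^n}{n!}\;,\qquad
a_{ij}=\frac{1}{j!\,\Delta^j}\sum_{n=j}^{i}c_n\,\frac{(-n)^{n-j}}{(n-j)!}\;.
\label{S}
\end{equation}
Throughout, a \emph{finite sum} means a function of this form. The factor
$(y-n)^n/n!$ is the rapidity phase space of $n$ rungs separated by gaps.
Up to two rungs, Eq.~(\ref{S}) is the parametrization of Ref.~\cite{F1} without
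the $1/s$ daughter that smooths the first threshold. For three rungs that paper
has one more free parameter.

Let $H$ be the forward BFKL kernel and $\Phi$ the impact factor. Since $H$ is
self-adjoint and bounded above, the infinite ladder gives
\begin{equation}
\sigma(y)=\langle\Phi|e^{LH}|\Phi\rangle=\int e^{xy}\,d\rho(x)\;,\label{sigma}
\end{equation}
where $\rho$ is the spectral measure of $\Delta H$. It is positive, has finite
mass $\sigma_0$, and its support ends at $x_0=(\alpha(0)-1)\Delta$. We assume
$x_0>0$. In the leading logarithmic approximation, with $\as=3\alpha_s/\pi$,
\begin{equation}
x=\as\Delta\,\chi(\nu)\;,\qquad
\chi(\nu)=2\psi(1)-2\,\Re\psi(\tfrac12+i\nu)\;.
\end{equation}
The function $\chi$ decreases from $4\ln2$ at $\nu=0$ and behaves as
$-2\ln|\nu|$ at infinity. Two examples are
\begin{equation}
d\rho=\frac{\sigma_0\,d\nu}{\cosh\pi\nu}\;,\qquad\qquad
d\rho=\frac{\sigma_0\,d\nu}{4\pi(\nu^2+\frac14)^2}\;.\label{examples}
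\end{equation}
The first belongs to the proton impact factor $k^2e^{-ck^2}$ of
Refs.~\cite{F2,F3}, whose Mellin transform gives $|\Gamma(\frac12+i\nu)|^2$. The
second describes two equal color dipoles~\cite{dipole}. Both have a continuous
positive density for all $x<x_0$, and $\int e^{\epsilon|x|}d\rho<\infty$ for
small $\epsilon>0$.

The basic finite sum is the one with $c_n=\kappa^n$, which we call
$E(\kappa,y)$. Setting $E=0$ for $y<0$, one has
\begin{equation}
\partial_yE(\kappa,y)=\kappa E(\kappa,y-1)\;,\qquad E(\kappa,0)=1\;.
\label{delay}
\end{equation}
The exponential solutions $e^{wy}$ of this equation satisfy $we^w=\kappa$, so
$w$ is one of the branches $W_k(\kappa)$ of the Lambert function. We use the
following properties~\cite{W}.

(i) For $\kappa>0$ the root $W_0$ is real. The others form conjugate pairs
$W_{\pm k}$, $k\ge1$, with $(2k-1)\pi<\Im W_k<2k\pi$. Writing $W_k=p+i\eta$, we
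have $(p^2+\eta^2)e^{2p}=\kappa^2$. It follows that $\Re W_k$ decreases with
$k$ and is smaller than $W_0$. It increases with $\kappa$, because
$dp/d\ln\kappa=(p+p^2+\eta^2)/|1+W_k|^2>0$.

(ii) $W_0$ maps the plane cut along $(-\infty,-1/e]$ conformally onto the
region to the right of the curve $\Gamma$: $w=-\eta\cot\eta+i\eta$,
$|\eta|<\pi$. Opposite points on the two sides of the cut go to conjugate
points of $\Gamma$. In this region and on $\Gamma$,
\begin{equation}
1+\Re w\ \ge\ (\Im w)^2/3\;.\label{parab}
\end{equation}

A finite sum can thus grow like $e^{xy}$ if its rung has the weight $xe^x$
rather than $x$. This suggests comparing the \emph{bare} and \emph{dressed}
sums $S_B$ and $S_D$, with coefficients
\begin{equation}
c^B_n=\int x^n\,d\rho(x)\;,\qquad\qquad
c^D_n=\int_{x>-1}(1+x)\,(xe^x)^n\,d\rho(x)\;.\label{coeff}
\end{equation}
Apart from a shift of the rapidity by one gap, $S_B$ is the vetoed ladder of
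Refs.~\cite{Schmidt,FRS}. In $S_D$ each rung is $He^{\Delta H}$: an emission
followed by the complete evolution across one gap, that is, a cluster.

Take first a single pole, $\sigma=g\,s^\varepsilon$. The leading coefficients
of the dressed sum then obey
\begin{equation}
a_{00}=g(1+\varepsilon\Delta)\;,\qquad
a_{nn}=\frac{\varepsilon\,s_0^{\,\varepsilon}}{n}\;a_{n-1,n-1}\;.\label{rec}
\end{equation}
With the values $g=21.70$~mb and $\varepsilon=0.0808$ of Ref.~\cite{DL}, and
with $s_0=42.5$, one finds $\varepsilon s_0^{\,\varepsilon}=0.109$. This
accounts for the size of the ratio observed in Ref.~\cite{F1}. Table~1 compares
Eq.~(\ref{rec}) with the fitted coefficients. The comparison is only
indicative, since the fits contain additional parameters.

\section{Any number of dressed rungs}

We put
\begin{equation}
\kappa_0=x_0e^{x_0}\;,\qquad\beta=\Re W_1(\kappa_0)\;,\qquad
b_*=\max(-1,\beta)\;.
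\end{equation}
By (i), $b_*<x_0$.

\begin{theorem}
For any finite positive $\rho$ whose support ends at $x_0>0$, the dressed sum is
positive at all energies, and for $y\ge1$
\begin{equation}
|S_D(y)-\sigma(y)|\le\sigma_0\,
\max\Big\{e^{-y},\ \tfrac14(1+x_0)\,\kappa_0\,e^{\beta(y-1)}\Big\}\;.
\label{bound}
\end{equation}
In particular $S_D-\sigma=O(s^{b_*/\Delta})$, and $S_D$ has the intercept of
the infinite ladder for every width of the gap.
\end{theorem}

\begin{proof}
We have $S_D-\sigma=\int R\,d\rho$, where
\[
R(y)=(1+x)_+\,E(xe^x,y)-e^{xy}
\]
and $(1+x)_+=\max(1+x,0)$. We bound $R$ in three ranges of $x$.

\emph{Range $x\le-1$.} Here $|R|=e^{xy}\le e^{-y}$.

\emph{Range $-1<x\le0$.} By Eq.~(\ref{delay}), $v=e^{-xy}E$ satisfies
$v'(y)=-xv(y)+xv(y-1)$. Integrating,
\[
v(y)+x\int_{y-1}^{y}v(u)\,du=1\qquad(y\ge0)\;.
\]
For $Q=e^yR=e^{(1+x)y}[(1+x)v-1]$ this becomes
\[
Q(y)=\int_0^1|x|\,e^{(1+x)u}\,Q(y-u)\,du\qquad(y\ge0)\;,
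\]
while $|Q|=e^{(1+x)y}\le1$ for $y<0$. With $\delta=1+x$, the kernel has mass
$q=(1-\delta)(e^\delta-1)/\delta$. Since $(1-\delta)e^\delta<1$, we have $q<1$.
The supremum $M$ of $|Q|$ over any interval $[0,T]$ obeys $M\le q\max(1,M)$,
so $M<1$. Therefore $|R|<e^{-y}\le e^{xy}$ for $y\ge0$. This proves the bound,
and also that $E>0$.

\emph{Range $0<x\le x_0$.} Now $\kappa=xe^x>0$, so $E>0$. Write $y=m+t$ with
$m$ an integer and $0\le t<1$. Then
\begin{equation}
E(\kappa,m+t)=\sum_{n+j=m}\frac{\kappa^n(j+t)^n}{n!}\;,\qquad
\sum_{m\ge0}E(\kappa,m+t)\,\xi^m=\frac{e^{\kappa\xi t}}{1-\xi e^{\kappa\xi}}\;.
\label{gen}
\end{equation}
In the variable $w=\kappa\xi$, the last function is $e^{wt}/(1-we^w/\kappa)$.
It is bounded uniformly on the circles $|w|=2\pi l+\pi/2$ for large integer
$l$. Indeed, on the arcs where $\kappa/2\le|we^w|\le2\kappa$, the phase of
$we^w$ tends to $\pi$ modulo $2\pi$. Hence
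$|1-we^w/\kappa|\ge\mathrm{const}\cdot\max(1,|e^w|)$ on the whole circle.
For $m\ge1$, Cauchy's formula for the coefficient of $\xi^m$ then gives the
known expansion~\cite{BC}
\begin{equation}
E(\kappa,y)=\sum_{k=-\infty}^{\infty}\frac{e^{W_ky}}{1+W_k}\qquad(y\ge1)\;.
\label{poles}
\end{equation}
As $W_0=x$, the term $k=0$ cancels in $R$. For $k\ne0$ we use
$|e^{W_k}|=\kappa/|W_k|$ and $\Re W_k\le\beta$. Both $|W_k|$ and $|1+W_k|$
exceed $(2|k|-1)\pi$, so
\[
|R|\le2(1+x)\,\kappa\,e^{\beta(y-1)}\sum_{k\ge1}\frac1{(2k-1)^2\pi^2}
\le\tfrac14(1+x_0)\,\kappa_0\,e^{\beta(y-1)}\;.
\]

Integration over $\rho$ gives Eq.~(\ref{bound}). Finally, $S_D>0$ because
$E(xe^x,y)>0$ for all $x>-1$ and $\rho$ has mass there.
\end{proof}

For positive $\kappa$ the complex roots satisfy $p=-\eta\cot\eta$. Thus
$\beta=-1$ when $\tan\eta=\eta$, that is, at $\eta\simeq4.493$,
$\kappa_0\simeq1.693$ and $x_0\simeq0.778$. It follows that
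\begin{equation}
|S_D-\sigma|\le2.1\,\sigma_0\,s^{-1/\Delta}
\qquad\mbox{if}\quad x_0\le0.77\;,\quad s\ge s_0\;.\label{simple}
\end{equation}
For $s_0=42.5$ this covers $\alpha(0)\le1.2$. The absolute error still tends to
zero as long as $\kappa_0<3\pi/2$, or $x_0\lesssim1.29$. The relative error
always does. In the example of Section~2 only the third range occurs, with
$\beta\simeq-2.47$, and the error is below $0.01$~mb from $\sqrt s=1.8$~TeV on.

The theorem does not need the ordinary expansion in powers of $L$ to converge.
For two dipoles the integral (\ref{sigma}) diverges at $\as L\le-3/2$, so that
expansion diverges for $\as L>3/2$. Equation~(\ref{bound}) still holds there.

The coefficients (\ref{coeff}) can be written as
\begin{equation}
c_n^D=\sigma^{(n)}(n)+\sigma^{(n+1)}(n)-\int_{x\le-1}(1+x)(xe^x)^n\,d\rho\;,
\label{abel}
\end{equation}
with derivatives taken in $y$. For the measures (\ref{examples}) the last term
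vanishes faster than any power of $\as$, since it comes from
$\ln|\nu|\gtrsim1/(2\as\Delta)$. To all orders of perturbation theory, then,
the $n$-th prong is fixed by two derivatives of the BFKL cross section at its
own threshold. Its lowest order is the usual leading logarithm. The expansion
$He^{\Delta H}=H+\Delta H^2+\dots$ contains Schmidt's compensating
term~\cite{Schmidt} as its first correction.

The ingredients for a single eigenvalue are classical. The untruncated series
for $E$, which converges for $|\kappa|<1/e$, appears in Ref.~\cite{Schmidt}.
Expansions with coefficients $\sigma^{(n)}(n)$ are Abel series~\cite{Abel}. For
$-1<x<0$, the function $(1+x)v$ is Erlang's waiting time distribution for a
queue with constant service time~\cite{Erlang}. What Theorem~1 adds is a bound
that is uniform over the whole unbounded spectrum. It therefore applies to any
self-adjoint kernel bounded above. The bound also holds for two different
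impact factors, with $\sigma_0$ replaced by $\|\Phi_A\|\,\|\Phi_B\|$.

\section{Bare rungs and the loss of Regge behavior}

We first determine which finite sums are bounded by a power of the energy. No
assumption is made on the origin of the coefficients. A hat denotes the Laplace
transform in $y$.

\begin{theorem}
A finite sum satisfies $|S(y)|\le Ce^{ay}$ for some $C$ and $a$ if and only if
$|c_n|\le C'r^n$ for some $C'$ and $r$.
\end{theorem}

\begin{proof}
If $|c_n|\le C'r^n$, then $|S|\le C'e^{ry}$. Conversely, let $|S|\le Ce^{ay}$
with $a>0$, and put $G(\omega)=\omega\hat S(\omega)$. Subtract from $S$ its
terms with $n<N$. The difference vanishes for $y<N$ and is $O(e^{ay})$. Hence,
for every $N$,
\begin{equation}
\Big|G(\omega)-\sum_{n<N}c_n(\omega e^\omega)^{-n}\Big|
\le C_N|\omega|\,e^{-N\Re\omega}\qquad(\Re\omega\ge a+1)\;.\label{asym}
\end{equation}
We show that $G$ is a single-valued function of $z=\omega e^\omega$.

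Let $\Re\omega\ge\max(20,a+2)$. The map
$d\mapsto-\ln[1+(2\pi i+d)/\omega]$ is a contraction of the disk $|d|\le1$ into
itself. Its fixed point $d(\omega)$ is analytic in $\omega$. The function
$\phi(\omega)=\omega+2\pi i+d(\omega)$ satisfies
\[
\phi+\ln\phi=\omega+\ln\omega+2\pi i\;,\qquad\phi e^\phi=\omega e^\omega\;.
\]
Apply Eq.~(\ref{asym}) at $\phi$ and at $\omega$. The sums cancel, and
$D(\omega)=[G(\phi(\omega))-G(\omega)]/\omega$ obeys
$|D|\le C_N'e^{-N\Re\omega}$ for every $N$. If $D$ were not identically zero,
the three lines theorem would make $\ln\sup_{\Re\omega=p}|D|$ a finite convex
function of $p$. Such a function cannot decrease faster than every linear
function. Therefore $G\circ\phi=G$.

For large $\Re u$ and $|\Im u|<4\pi$, let $\omega(u)=u-\ln u+o(1)$ solve
$\omega+\ln\omega=u$. The function $\omega+\ln\omega$ is injective in the right
half-plane, where its derivative has positive real part. Hence
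$\phi(\omega(u))=\omega(u+2\pi i)$, and $G(\omega(u))$ has period $2\pi i$.
It defines an analytic function of $z=e^u$ outside a disk.

Since $e^{-\Re\omega}=|\omega/z|$, the right side of Eq.~(\ref{asym}) is
$O(|z|^{-N}\ln^{N+1}|z|)$. This function of $z$ is thus regular at infinity,
and $\sum c_nz^{-n}$ is its Taylor series there. Cauchy's inequalities give
$|c_n|\le C'r^n$.
\end{proof}

The BFKL spectrum is unbounded below, so the bare coefficients fail this test.
The bare sum cannot even be bounded on one side.

\begin{theorem}
Let $\rho$ be a real measure, not necessarily positive. Suppose that its support
is bounded above and unbounded below, and that
$\int e^{\epsilon|x|}d|\rho|<\infty$ for some $\epsilon>0$. Then for every real
$a$
\begin{equation}
\limsup_{y\to\infty}e^{-ay}S_B(y)=+\infty\;,\qquad
\liminf_{y\to\infty}e^{-ay}S_B(y)=-\infty\;.
\end{equation}
\end{theorem}

\begin{proof}
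Suppose first that $|c_n^B|\le C'r^n$. The Fourier transform of $\rho$ is
analytic in a strip and has the Taylor series $\sum c^B_n(iu)^n/n!$. It would
thus be entire of exponential type $r$ and bounded on the real axis. By the
Paley--Wiener theorem $\rho$ would be supported in $[-r,r]$, contrary to the
hypothesis. By Theorem~2, $|S_B|$ has no exponential bound.

It remains to show that a one-sided exponential bound implies a two-sided one.
For $u>0$ and $0\le t<1$, the first formula in Eq.~(\ref{gen}) gives
\begin{equation}
B_t(u)\equiv\sum_{m\ge0}S_B(m+t)\frac{u^m}{m!}
=\int d\rho(x)\sum_{j\ge0}u^j\sum_{n\ge0}\frac{[x(j+t)u]^n}{n!\,(n+j)!}\;.
\label{borel}
\end{equation}
To justify the rearrangement, use $\int|x|^nd|\rho|\le Cn!\,\epsilon^{-n}$ and
$(n+j)!\ge n!\,j!$. The expression with absolute values is then at most
$C\sum_ju^je^{u(j+1)/\epsilon}/j!$, which is finite.

For $x\le0$ the inner sum is $(\zeta/2)^{-j}J_j(\zeta)$, with the real argument
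$\zeta=2\sqrt{|x|(j+t)u}$. The Bessel inequality
$|J_j(\zeta)|\le(\zeta/2)^j/j!$ bounds the double sum by $e^u$, however
negative $x$ is. For $0<x\le x_0$, where $x_0>0$ is an upper bound of the
support, we use $E(x,y)\le e^{x_0y}$. Together these give
\begin{equation}
|B_t(u)|\le C\exp(ue^{x_0})\;,\label{Bbound}
\end{equation}
uniformly in $t$.

Now suppose that, for one of the two signs, $\pm S_B(y)+Ce^{ay}\ge0$ for all
$y\ge0$. We may take $a\ge x_0$. The series
\[
\sum_{m\ge0}\big[\pm S_B(m+t)+Ce^{a(m+t)}\big]\frac{u^m}{m!}
\]
has nonnegative terms, and by Eq.~(\ref{Bbound}) it is at most $C_1\exp(ue^a)$.
Keep only the term $m\ge1$ and choose $u=me^{-a}$. This gives
\[
\pm S_B(m+t)\le C_1\,m!\,(e/m)^m\,e^{am}\le C_1e\sqrt m\,e^{am}\;.
\]
Then $|S_B|$ has an exponential bound, which is a contradiction.
\end{proof}

Both measures (\ref{examples}) satisfy the hypotheses, for every $\as>0$ and
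$\Delta>0$. The vetoed cross section therefore becomes negative at arbitrarily
high energies and has no intercept. The real root of Eq.~(\ref{veto}) describes
each eigenvalue near the top of the spectrum correctly, but the limit
$s\to\infty$ cannot be exchanged with the integration over $\nu$.

The argument of Ref.~\cite{FRS} concerns the Green function at unequal
transverse momenta, and this case is covered too. Put
$\ell=\ln(k_1^2/k_2^2)$ and remove the factor $e^{\ell/2}$. Average the
truncated Green function with a smooth real function $\varphi(\ell)\not\equiv0$
of compact support in $\ell>0$. As $\chi$ is even, the result is $S_B$ with
\[
d\rho\ \propto\ d\nu\int\varphi(\ell)\cos(\nu\ell)\,d\ell\;.
\]
This weight is nonzero, analytic and rapidly decreasing, so Theorem~3 applies.
Hence the saddle point formula, Eq.~(26) of Ref.~\cite{FRS}, cannot hold as
$s\to\infty$ uniformly on any interval of $k_1/k_2$.

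Nor does a finite number of compensating terms help. Replace the rung $x$ by a
nonconstant real polynomial, such as $x+x^2$, and keep $\rho$ positive. The
polynomial is unbounded on the support of $\rho$, so $c_{2n}^{1/2n}\to\infty$,
and Theorem~2 excludes a power bound. By contrast, the complete rung $xe^x$
lies in $[-1/e,\kappa_0]$.

These statements concern $s\to\infty$. They do not locate the onset of the
oscillations, which may lie far above accelerator energies. They do not
contradict the numerical agreement at moderate rapidities found in
Ref.~\cite{FRS}.

\section{Footprints of the prongs and uniqueness of the coefficients}

One may ask whether other coefficients follow the infinite ladder more closely
than the dressed ones.

\begin{theorem}
Let $\rho$ be as in Theorem~1, with a continuous positive density near $x=-1$.

{\rm(a)} No finite sum satisfies $S-\sigma=O(e^{by})$ with $b<b_*$.

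{\rm(b)} If $\beta\le-1$, in particular if $x_0\le0.77$, then $S_D$ is the only
finite sum with $S-\sigma=O(e^{-y})$.
\end{theorem}

\begin{proof}
For any exponentially bounded finite sum, Theorem~2 gives
\begin{equation}
P(\omega)\equiv e^{-\omega}\hat S(\omega)=\sum_{n\ge0}c_n(\omega e^\omega)^{-n-1}
\label{P}
\end{equation}
at large $\Re\omega$. Thus $P(w)=P(w')$ whenever $we^w=w'e^{w'}$ and both real
parts are large.

(a) Suppose $S-\sigma=O(e^{by})$. Then
\[
e^\omega P(\omega)=\int\frac{d\rho(x)}{\omega-x}+h(\omega)\;,
\]
where $h$ is analytic for $\Re\omega>b$ and real on the real axis. So $P$ is
analytic in the half-plane $\Re\omega>b$ cut along $\omega\le x_0$. We call
this domain $\Omega$.

Assume $b<\beta$. By (i), $W_0(\kappa)$ lies in $\Omega$ for $\kappa>\kappa_0$,
and $W_1(\kappa)$ lies in $\Omega$ for $\kappa\ge\kappa_0$. The identity
$P(W_0(\kappa))=P(W_1(\kappa))$ holds for large $\kappa$, and by analytic
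continuation for all $\kappa>\kappa_0$. Its right side is regular at
$\kappa_0$. Since $W_0$ is locally invertible and $x_0>b$, the integral
$\int d\rho/(\omega-x)$ continues analytically through $\omega=x_0$. By the
Stieltjes inversion formula $\rho$ vanishes near $x_0$, which is false.

Assume $b<-1$. The curve $\Gamma$, without the point $-1$, lies in $\Omega$.
Conjugate points of $\Gamma$ have the same value of $we^w$, so continuation
from infinity gives
\begin{equation}
P(w)=P(\bar w)\qquad(w\in\Gamma\;,\ w\ne-1)\;.\label{conj}
\end{equation}
The function $we^w+1/e$ has a double zero at $w=-1$. Near this point there is
therefore an analytic involution $\iota$ that preserves $we^w$, is real on the
real axis, and has $\iota'(-1)=-1$. It exchanges the upper and lower
half-neighborhoods of $-1$, and $\iota(w)=\bar w$ on $\Gamma$. By
Eq.~(\ref{conj}), $P=P\circ\iota$ in the upper half-neighborhood. Let $w$ tend
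to a real point $x$ and take imaginary parts. With $\rho'$ the density, we get
\[
-\pi e^{-x}\rho'(x)=+\pi e^{-\iota(x)}\rho'(\iota(x))\;,
\]
which is impossible because $\rho'>0$. This proves (a).

(b) By Theorem~1, $S_D-\sigma=O(e^{-y})$. The difference between $S_D$ and
another such sum is a finite sum that is $O(e^{-y})$. Its function $P$ is
analytic for $\Re\omega>-1$, obeys Eq.~(\ref{conj}), and satisfies
\[
|P(\omega)|\le\frac{C}{1+\Re\omega}\;.
\]
By (ii) and Eq.~(\ref{conj}), $F(z)=P(W_0(z))$ is continuous across the cut.
It is therefore analytic except possibly at $z=-1/e$, and it vanishes at
infinity.

Near $z=-1/e$, with $w=W_0(z)$, the quantities $|z+1/e|$ and $|1+w|^2$ are
comparable. Equation~(\ref{parab}) gives $|1+w|^2\le4(1+\Re w)$ there. Hence
$F=O(|z+1/e|^{-1})$, and the singularity is at most a simple pole. For real
$z>-1/e$, however, $w$ is real and $F=O(|z+1/e|^{-1/2})$. So there is no pole.
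Liouville's theorem gives $F=0$, and by Eq.~(\ref{P}) all the coefficients of
the difference vanish.
\end{proof}

The first half of the proof of (a) also applies to a single Regge pole. In that
case Eq.~(\ref{poles}) shows that the leading deviation of $S_D$ from the pole
is
\[
2g(1+x_0)\,\Re\frac{e^{W_1y}}{1+W_1}\;,\qquad W_1=W_1(\kappa_0)\;.
\]
This is an oscillation in $\ln s$, with a period between $\Delta$ and
$2\Delta$, of the type known from multiperipheral models~\cite{CS}. No choice
of coefficients gives a faster damping than $s^{\beta/\Delta}$. Within the
class (\ref{S}), footprints of the prongs are thus a necessary companion of the
leading pole.

\section{Conclusions}

The finite sum of Ref.~\cite{F1} has been extended from three rungs with fitted
weights to any number of rungs with weights given by the BFKL kernel,
Eq.~(\ref{coeff}). With about $\ln s/\ln s_0$ terms it is positive and agrees
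with the infinite ladder up to $O(s^{b_*/\Delta})$. This power is optimal. For
$(\alpha(0)-1)\Delta\le0.77$ the accuracy $s^{-1/\Delta}$ singles out our
coefficients among all possible ones.

The dependence on the gap, cancelled at next-to-leading accuracy in
Ref.~\cite{Schmidt}, is cancelled here to all orders, up to the remainder
(\ref{bound}). A ladder of bare rungs does not simply have a smaller intercept,
as has been assumed. It has no power asymptotics at all.

Our optimality statements refer to sums with one new coefficient per prong, and
not to looser matching conditions with more parameters. We have made no new fit
to the data. The dressed sum inherits the supercritical growth of the BFKL
Pomeron and still needs unitarization. Its positivity makes it a suitable input
for an eikonal treatment such as that of Ref.~\cite{F3}.

\begin{thebibliography}{99}

\bibitem{BFKL} E.A.~Kuraev, L.N.~Lipatov and V.S.~Fadin, Sov. Phys. JETP
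{\bf 45} (1977) 199; Ya.Ya.~Balitsky and L.N.~Lipatov, Sov. J. Nucl. Phys.
{\bf 28} (1978) 822.

\bibitem{F1} R.~Fiore, L.L.~Jenkovszky, A.~Lengyel, F.~Paccanoni and A.~Papa,
hep-ph/0002100.

\bibitem{F2} R.~Fiore, L.L.~Jenkovszky, E.A.~Kuraev, A.I.~Lengyel,
F.~Paccanoni and A.~Papa, Phys. Rev. D {\bf 63} (2001) 056010, hep-ph/0010160.

\bibitem{F3} R.~Fiore, L.~Jenkovszky, E.~Kuraev, A.~Lengyel and Z.~Tarics,
arXiv:0912.4955.

\bibitem{AGS} B.~Andersson, G.~Gustafson and J.~Samuelsson, Nucl. Phys. B
{\bf 467} (1996) 443; L.N.~Lipatov, talk at the 4th Workshop on Small-$x$ and
Diffractive Physics, Fermilab, 1998, as cited in Ref.~\cite{Schmidt}.

\bibitem{Schmidt} C.R.~Schmidt, Phys. Rev. D {\bf 60} (1999) 074003,
hep-ph/9901397.

\bibitem{FRS} J.R.~Forshaw, D.A.~Ross and A.~Sabio Vera, Phys. Lett. B
{\bf 455} (1999) 273, hep-ph/9903390.

\bibitem{RS} D.A.~Ross and A.~Sabio Vera, arXiv:1605.00692.

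\bibitem{dijet} F.~Caporale {\it et al.}, {\it Inclusive dijet hadroproduction
with a rapidity veto constraint}, arXiv:1806.06309.

\bibitem{BC} R.~Bellman and K.L.~Cooke, {\it Differential-Difference
Equations} (Academic Press, 1963).

\bibitem{W} R.M.~Corless, G.H.~Gonnet, D.E.G.~Hare, D.J.~Jeffrey and
D.E.~Knuth, Adv. Comput. Math. {\bf 5} (1996) 329.

\bibitem{delay} M.~Dreher, R.~Quintanilla and R.~Racke, Appl. Math. Lett.
{\bf 22} (2009) 1374; R.S.~Ismagilov, N.A.~Rautian and V.V.~Vlasov,
arXiv:1402.4107.

\bibitem{CS} G.F.~Chew and D.R.~Snider, Phys. Lett. B {\bf 31} (1970) 75;
M.L.~Goldberger, D.~Silverman and C.-I.~Tan, Phys. Rev. Lett. {\bf 26} (1971)
100.

\bibitem{dipole} A.H.~Mueller and B.~Patel, Nucl. Phys. B {\bf 425} (1994) 471.

\bibitem{DL} A.~Donnachie and P.V.~Landshoff, Phys. Lett. B {\bf 296} (1992)
227.

\bibitem{Abel} R.P.~Boas and R.C.~Buck, {\it Polynomial Expansions of Analytic
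Functions} (Springer, 1958).

\bibitem{Erlang} A.K.~Erlang, Nyt Tidsskrift for Matematik B {\bf 20} (1909)
33; A.J.E.M.~Janssen and J.S.H.~van Leeuwaarden, Statistica Neerlandica
{\bf 62} (2008) 299.

\end{thebibliography}

\newpage
\centerline{\bf TABLES}

\begin{table}[h]
\centering
\begin{tabular}{||l|c|c|c|c||}
\hline
 & $a_{00}$ & $a_{11}$ & $a_{22}$ & $a_{33}$\\
\hline\hline
Eq.~(\ref{rec}), $s_0=42.5$ & 28.3 & 3.09 & 0.169 & 0.0062\\
\hline
Fit of Ref.~\cite{F1} & 30.6 & 3.22 & 0.211 & $-0.0376$\\
\hline
Fit of Ref.~\cite{F2} & 33.20(29) & 2.631(86) & 0.324(55) & 0.000(38)\\
\hline
\end{tabular}
\caption{Leading coefficients, in mb, of the dressed sum for the Pomeron of
Ref.~\cite{DL}, and of the published three-rung fits. Nothing is adjusted in
the first row.}
\end{table}

\end{document}
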